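# Second-Order Optimal Sequential Testing with Markovian Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one-sided, $\alpha$-correct sequential tests of a composite null hypothesis about the transition matrix of an ergodic finite-state Markov chain. Sethi, Sagar, Agrawal, Basu and Karthik found the leading term of the optimal expected stopping time. We find the next term, with no assumption on the null set. Put $b=\log(1/\alpha)$. At every alternative we determine the term of order $\sqrt b$, which is a Gaussian width of the set of closest null matrices and vanishes almost everywhere. We then determine the optimal expected stopping time up to $O(1)$, outside sets of alternatives of arbitrarily small volume. The correction is the logarithm of the rescaled volume of a section of a convex function attached to the null. A single test attains both bounds. For semialgebraic nulls the correction is $\frac k2\log b$, where $k$ is the dimension of the set of alternatives sharing a closest null matrix. For misspecification testing in MCMC on $m$ states, $k=m-1$.

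## 1 Introduction

A sequential test watches a data stream and stops once the evidence against the null hypothesis is sufficient. First-order theory gives the rate at which evidence accumulates. It ignores the cost of not knowing the alternative, which is large when the model has many parameters. Markov chains are such a model, since $m$ states give $m(m-1)$ parameters.

Let $X_0,X_1,\dots$ be a Markov chain on $[m]$, $m\ge2$, and let $\mathcal M$ be the set of $m\times m$ stochastic matrices. The null hypothesis is a nonempty set $\mathcal P\subset\mathcal M$. A test is a stopping time $\tau$ of the natural filtration, and stopping means rejecting. It is *$\alpha$-correct* if
$$\mathbb P_{P,\mu}[\tau<\infty]\le\alpha\qquad\text{for all }P\in\mathcal P\text{ and all initial laws }\mu .$$
It has *power one* at $Q$ if it stops almost surely under $Q$. For an ergodic $Q$ with stationary law $\pi$, set
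$$D(Q,P)=\sum_x\pi_x\,\mathrm{KL}\big(Q(x,\cdot),P(x,\cdot)\big),\qquad D^{\inf}(Q,\mathcal P)=\inf_{P\in\mathcal P}D(Q,P).$$
Throughout, $b=\log(1/\alpha)$.

Sethi et al. (2026, Theorems 3.3 and 4.1) proved that every $\alpha$-correct, power-one test satisfies
$$\mathbb E_Q[\tau]\ge \frac{b}{D^{\inf}(Q,\mathcal P)}-\frac{2C_Q}{\min_x\pi_x},\tag{1}$$
where $C_Q$ bounds the solutions of the Poisson equation. For compact $\mathcal P$ they also gave a test with $\mathbb E_Q[\tau]\le(1+o(1))\,b/D^{\inf}(Q,\mathcal P)$. The gap of $o(b)$ between these bounds raises two questions.

1. What is the second-order term, and how does it depend on $\mathcal P$?
2. Can one test attain it without knowing $Q$?

### 1.1 Contributions

1. **A sharp logarithmic term for arbitrary nulls.** We define a geometric quantity $\rho_b$, depending on $Q$ and $\mathcal P$, and show that the optimal performance is
$$D^{\inf}(Q,\mathcal P)\,\mathbb E_Q[\tau]=b+\rho_b+O(1).$$
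The remainder is bounded in measure over alternatives. Theorem 3.2 gives the lower bound for all tests, and Theorem 4.1 gives the matching test.

2. **A sharp square-root term at every alternative.** The same test has the optimal coefficient of $\sqrt b$ at each ergodic $Q$ with $0<D^{\inf}(Q,\mathcal P)<\infty$. We also reduce the constant in (1) to a hitting time (Theorem 3.3).

3. **Explicit coefficients.** For semialgebraic nulls, $\rho_b=\frac k2\log b+O(1)$ almost everywhere, with $k$ an integer (Theorem 4.2). For MCMC misspecification the optimal coefficient of $\log b$ is $(m-1)/2$. For general nulls the coefficient need not be a multiple of $1/2$ (Section 5).

### 1.2 Related Works

**Markovian and first-order theory.** Our starting point is Sethi et al. (2026), whose use of the Markov version of Wald's identity (Moustakides, 1999) we follow. Fields et al. (2025) treat a simple Markov null. Agrawal et al. (2025) give a first-order theory for general i.i.d. hypotheses and list higher-order optimality as an open direction.

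**Logarithmic terms.** The closest classical result is due to Pollak (1978). For a simple null in a one-parameter exponential family, he showed that the minimax value of divergence times expected sample size is $b+\frac12\log b+O(1)$; see also Fellouris and Tartakovsky (2012). Chan and Lai (2000, 2003) approximate boundary-crossing probabilities of smooth likelihood ratio statistics, including for Markov random walks. The dimension of a manifold governs their polynomial factors, which anticipates our integer $k$. Kaufmann and Koolen (2021) use low-rank structure to lower stopping thresholds. Lower bounds valid for most parameters go back to Rissanen (1984) in universal coding. To our knowledge, matching second-order bounds for an arbitrary null set were not known.

**Other refinements.** Square-root terms caused by ties among finitely many hypotheses appear in Dragalin et al. (2000), and Liu and Song (2026) study second-order optimality in multiple testing. Deep and Agrawal (2026) prove a central limit theorem for the stopping time of a test for bounded means. Corenflos (2026) studies the regret of e-processes across horizons, which is a different criterion.

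**Tools.** Taking an infimum of mixture martingales over the null is standard (Ramdas et al., 2022). The sets we call sections are familiar from Monge–Ampère theory, and the symmetric sets in Lemma A.2 are the regions of Macbeath (1952).

**Paper organization.** Section 2 sets up the geometry. Section 3 states the lower bounds, Section 4 the test and its optimality, and Section 5 the applications. The appendices contain the proofs.

## 2 Preliminaries: Flows, Projections and Sections

**Compactness is free.** The map $P\mapsto\mathbb P_{P,\mu}[\tau<\infty]$ is a supremum of polynomials, hence lower semicontinuous. The map $P\mapsto D(Q,P)\in[0,\infty]$ is continuous. Closing $\mathcal P$ therefore changes neither the class of $\alpha$-correct tests nor $D^{\inf}$. From now on $\mathcal P$ is compact.

**Flows.** Let $\mathscr E$ be the finite family of supports $E\subset[m]^2$ of ergodic matrices. Fix $E\in\mathscr E$ and let
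$$\Theta=\Big\{\theta\in(0,\infty)^E:\ \sum_{e}\theta_e=1,\quad \sum_y\theta_{xy}=\sum_y\theta_{yx}\ \text{ for all }x\Big\}.$$
This is a relatively open polytope of dimension $d=|E|-m\ge1$. It parametrizes the matrices with support $E$ through $Q_\theta(x,y)=\theta_{xy}/\sum_z\theta_{xz}$. The inverse map is $\theta_{xy}=\pi_xQ(x,y)$.

We write $\mathrm{vol}$ and $d\theta$ for Lebesgue measure on $\Theta$, normalized to mass one. Norms are Euclidean. Balls and derivatives are taken in the affine hull of $\Theta$. The symbols $\mathbb P_\theta,\mathbb E_\theta$ refer to $Q_\theta$ and a fixed, arbitrary initial law.

**Projections.** Write $\log P=(\log P(e))_{e\in E}$, with the convention $0\log0=0$. Let $\mathcal P_E$ be the set of null matrices that are positive on $E$. If $\mathcal P_E$ is empty, then $D^{\inf}=\infty$ on $\Theta$. Unless stated otherwise we assume it is nonempty, fix $P_0\in\mathcal P_E$, and put $\kappa=\max_{e\in E}\log(1/P_0(e))>0$.

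For $\theta\in\overline\Theta$ define
$$h(\theta)=\max_{P\in\mathcal P}\langle\theta,\log P\rangle\in[-\kappa,0],\qquad B(\theta,P)=h(\theta)-\langle\theta,\log P\rangle\ge0 .$$
The function $h$ is convex, whatever the shape of $\mathcal P$. Write $I(\theta)=D^{\inf}(Q_\theta,\mathcal P)$. On $\Theta$ the function $I$ is continuous, and
$$D(Q_\theta,P)=I(\theta)+B(\theta,P).$$
The alternatives form the open set $\Theta_+=\{\theta\in\Theta:I(\theta)>0\}=\{\theta\in\Theta:Q_\theta\notin\mathcal P\}$.

The *projections* of $\theta\in\Theta$ form the compact set $\Pi(\theta)=\{P\in\mathcal P:B(\theta,P)=0\}\subset\mathcal P_E$. Choose $P_\theta\in\Pi(\theta)$. Wherever $h$ is differentiable,
$$B(\eta,P_\theta)=h(\eta)-h(\theta)-\langle\nabla h(\theta),\eta-\theta\rangle .$$
So the choice is immaterial almost everywhere and raises no measurability issue.

Call $\theta$ *regular* if for some $A<\infty$,
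$$B(\eta,P_\theta)\le A\|\eta-\theta\|^2\qquad\text{for all }\eta\in\overline\Theta.\tag{2}$$
By Alexandrov's theorem, a convex function on an open set has a second-order Taylor expansion at almost every point (Evans and Gariepy, 1992, §6.4). Since $B(\cdot,P_\theta)$ is bounded, almost every $\theta$ is regular.

**Sections.** The *section* of $P$ at height $s$ is the convex set
$$S_s(P)=\{\eta\in\Theta:\ B(\eta,P)\le s\}.$$
It consists of the chains for which $P$ is within $s$ of being a projection.

**Wald identities.** Let $N_t\in\mathbb R^E$ count the transitions along each edge up to time $t$. Under $\mathbb P_\theta$, put
$$\xi_t=N_t-t\theta,\qquad \Lambda_t(P)=\prod_{s=1}^tP(X_{s-1},X_s),\qquad \ell_t(P)=\log\frac{\Lambda_t(Q_\theta)}{\Lambda_t(P)}.$$
By the Markov chain central limit theorem, $\xi_t/\sqrt t$ converges in law to a centered Gaussian vector $Z_\theta$. Let $H=H(\theta)$ be the largest expected time for $Q_\theta$ to reach one state from another. It is continuous in $\theta$.

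**Lemma 2.1.** *Let $\sigma,\sigma'$ be stopping times with finite mean under $\mathbb P_\theta$.*

*(a) For $P\in\mathcal P_E$, we have $\big|\mathbb E_\theta[\ell_\sigma(P)]-D(Q_\theta,P)\,\mathbb E_\theta[\sigma]\big|\le H\,D(Q_\theta,P)$.*

*(b) We have $\mathbb E_\theta\|\xi_\sigma-\xi_{\sigma'}\|^2\le C(1+\mathbb E_\theta|\sigma-\sigma'|)$, where $C$ depends only on $m$ and an upper bound for $H$.*

## 3 Instance-dependent Lower Bounds

We first define the quantity that governs the logarithmic term.

**Definition 3.1 (Cost of adaptation).** Put $v(\theta,s)=\mathrm{vol}\,S_s(P_\theta)$ and
$$\rho_b(\theta)=\log\big(b^{d/2}\,v(\theta,1/b)\big).$$
The *remainder* of an $\alpha$-correct test $\tau$ is
$$R(\theta,\tau)=I(\theta)\,\mathbb E_\theta[\tau]-b-\rho_b(\theta).$$

*Interpretation.* About $b$ observations locate $\theta$ to within $b^{-1/2}$. So $e^{\rho_b}$ counts the distinguishable alternatives that must share the error budget of the single null matrix $P_\theta$. At regular points, $-O(1)\le\rho_b\le\frac d2\log b$.

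**Theorem 3.2 (Logarithmic lower bound).** *For each compact $\Gamma\subset\Theta_+$ there is $C_\Gamma<\infty$ such that, for every $\alpha\le1/e$ and every $\alpha$-correct test $\tau$,*
$$\int_\Gamma e^{-R(\theta,\tau)}\,d\theta\le C_\Gamma.\tag{3}$$
*Consequently, every family $(\tau_\alpha)$ of $\alpha$-correct tests satisfies*
$$\lim_{K\to\infty}\ \sup_{\alpha\le1/e}\ \mathrm{vol}\{\theta\in\Theta_+:R(\theta,\tau_\alpha)<-K\}=0,$$
*and $\limsup_{\alpha\to0}R(\theta,\tau_\alpha)>-\infty$ for almost every $\theta\in\Theta_+$.*

**Proof sketch.** A change of measure gives one Kraft-type inequality on each section. The sections overlap, so these inequalities cannot simply be added. Instead we average them over the projection of a uniformly random point of $\Theta$. A midpoint argument shows that this average covers $\theta$ with weight at least $2^{-d}v(\theta,1/b)$. The details are in Appendix B.

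The second bound holds at each alternative. Define the Gaussian width
$$W(\theta)=\mathbb E\Big[\max_{P\in\Pi(\theta)}\langle Z_\theta,\log P\rangle\Big].$$

**Theorem 3.3 (Pointwise lower bound).** *Let $\theta\in\Theta_+$ and let $(\tau_\alpha)$ be $\alpha$-correct tests.*

*(a) For every $\alpha\in(0,1)$, we have $\mathbb E_\theta[\tau_\alpha]\ge b/I(\theta)-H(\theta)$.*

*(b) As $\alpha\to0$, we have $I(\theta)\,\mathbb E_\theta[\tau_\alpha]\ge b+W(\theta)\sqrt{b/I(\theta)}-o(\sqrt b)$.*

*If $Q_\theta$ has positive entries, then $W(\theta)>0$ exactly when $\theta$ has more than one projection.*

*(a) Comparison with (1).* We show in Appendix A that $H\le2C_Q/\min_x\pi_x$. So Theorem 3.3(a) implies (1). Theorem 3.3(b) shows that (1) can miss a term of order $\sqrt b$.

*(b) Exceptional sets are necessary in Theorem 3.2.* A test designed for one regular $\theta$ achieves $\mathbb E_\theta[\tau]\le b/I(\theta)+O(1)$ at that point (Remark C.3). The term $\rho_b$ is the price of performing well on a set of positive volume.

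## 4 Algorithm Design and Optimality

The test confronts each null matrix with its own prior. That prior favors the alternatives for which the matrix is nearly a projection. In the following definition, $\Theta$, $d$ and $B$ are those of the support $E$.

> **Algorithm 1: Section-weighted mixture test**
>
> **Input:** the null $\mathcal P$ and $\alpha\in(0,1)$.
>
> 1. For $E\in\mathscr E$ and $P\in\mathcal P_E$, let $w_{P,E}$ be the law on $\Theta$ with density
> $$\frac12+\frac{(1+bB(\eta,P))^{-(d+2)}}{2z_E(P)},\qquad z_E(P)=\int_\Theta(1+bB(\eta,P))^{-(d+2)}\,d\eta .$$
> For $P\in\mathcal P\setminus\mathcal P_E$, let $w_{P,E}$ be uniform on $\Theta$.
> 2. Let $w_P=|\mathscr E|^{-1}\sum_Ew_{P,E}$, regarded as a law on $\mathcal M$.
> 3. At time $t$, form $M_t^P=\int\Lambda_t(Q)\,w_P(dQ)\big/\Lambda_t(P)$, with $M_t^P=\infty$ if $\Lambda_t(P)=0$.
> 4. Stop at $\tau^*_\alpha=\inf\{t\ge1:\ \inf_{P\in\mathcal P}M_t^P\ge1/\alpha\}$.

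**Theorem 4.1 (Second-order optimality).** *The test $\tau^*_\alpha$ is $\alpha$-correct and has power one at every ergodic $Q\notin\mathcal P$. For each support $E$ with $\mathcal P_E\neq\varnothing$, the following hold as $\alpha\to0$.*

*(a) For every $\theta\in\Theta_+$,*
$$I(\theta)\,\mathbb E_\theta[\tau_\alpha^*]=b+W(\theta)\sqrt{b/I(\theta)}+o(\sqrt b).$$

*(b) For every regular $\theta\in\Theta_+$, hence almost everywhere,*
$$I(\theta)\,\mathbb E_\theta[\tau^*_\alpha]\le b+\tfrac d2\log b+O(1).$$

*(c) The remainder is bounded in measure:*
$$\lim_{K\to\infty}\ \limsup_{\alpha\to0}\ \mathrm{vol}\{\theta\in\Theta_+:\ |R(\theta,\tau^*_\alpha)|>K\}=0 .$$

If $\mathcal P_E$ is empty, the test stops as soon as every edge of $E$ has been traversed, or earlier. Its expected stopping time is then bounded in $\alpha$. The proof of the theorem is in Appendix C.

### 4.1 Smooth and Semialgebraic Nulls

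Call $\theta$ *smooth* if, on a neighborhood of $\theta$, the function $h$ is $C^2$ and its Hessian has constant rank. Denote this rank by $d-k(\theta)$.

**Theorem 4.2.** *Let $\theta\in\Theta_+$ be smooth. Then $k(\theta)$ is the dimension of the convex set $S_0(P_\theta)$ of chains that project to $P_\theta$. Moreover $\rho_b(\theta)=\frac{k(\theta)}2\log b+O(1)$, and*
$$\mathbb E_\theta[\tau_\alpha^*]\le\frac{\log(1/\alpha)+\frac{k(\theta)}2\log\log(1/\alpha)}{D^{\inf}(Q_\theta,\mathcal P)}+O(1).\tag{4}$$
*No family of $\alpha$-correct tests satisfies (4) on a set of smooth points of positive volume with $O(1)$ replaced by a term tending to $-\infty$. If $\mathcal P$ is semialgebraic, the smooth points form an open set of full volume.*

## 5 Applications

### 5.1 Testing Misspecification in MCMC Samplers

We first compute $k$ for linear constraints. Here $E=[m]^2$ and $d=m(m-1)$.

**Corollary 5.1.** *Let $\mathcal P$ be the intersection of $\mathcal M$ with an affine space, and suppose it contains a positive matrix. Then every $\theta\in\Theta$ is smooth, with $k(\theta)=m(m-1)-\dim\mathcal P$.*

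Given a positive target law $\nu$, Sethi et al. test the null $\mathcal P_\nu=\{P\in\mathcal M:\nu P=\nu\}$. This polytope contains the matrix with all rows equal to $\nu$, and it has dimension $(m-1)^2$. So $k=m-1$. For every positive $Q\notin\mathcal P_\nu$,
$$D^{\inf}(Q,\mathcal P_\nu)\,\mathbb E_Q[\tau^*_\alpha]\le\log\frac1\alpha+\frac{m-1}2\log\log\frac1\alpha+O(1),$$
and the coefficient cannot be lowered on any set of positive volume.

For comparison, the stopping boundary of Sethi et al. lies $m(m-1)\log t+O(1)$ above $\log(1/\alpha)$ on typical paths. That coefficient is larger by the factor $2m$.

### 5.2 Nulls with a Fractional Cost

For general nulls, no count of dimensions can replace the volume in Definition 3.1.

**Proposition 5.2.** *For each $\lambda\in(0,1/2)$ there are a compact null on two states and a support $E$ with the following properties. We have $\Theta_+=\Theta$, every set $S_0(P_\theta)$ is a single point, and $\rho_b(\theta)=(\lambda+o(1))\log b$ for almost every $\theta$.*

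## 6 Discussion and Future Works

The second-order behavior of the problem is determined by the convex function $h$. Its corners produce the square-root term, and the volumes of its sections produce the logarithmic term.

Several questions remain. We do not identify the bounded remainder. The test depends on $\alpha$, and we make no claim about its computational cost. Theorem 3.2 concerns alternative classes of positive volume within some support, such as open subsets of the complement of the null. For lower-dimensional classes, Theorems 3.3 and 4.1(a) still apply, but the optimal logarithmic term may be smaller.

## Appendix A: Auxiliary Results

### A.1 Wald Identities

*Proof of Lemma 2.1.* Write $Q=Q_\theta$ and $N_t(x)=\sum_yN_t(x,y)$. Let $g_x(y)\in[0,H]$ be the expected time to reach $x$ from $y$, with $g_x(x)=0$. The mean return time to $x$ is $1/\pi_x$, so $Qg_x-g_x=\mathbb 1_x/\pi_x-1$. Hence the processes
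$$N_t(x)-t\pi_x-\pi_x\big(g_x(X_t)-g_x(X_0)\big)\qquad\text{and}\qquad N_t(x,y)-Q(x,y)N_t(x)$$
are martingales with bounded increments.

Optional stopping gives $|\mathbb E_\theta N_\sigma(x)-\pi_x\mathbb E_\theta\sigma|\le\pi_xH$ and
$$\mathbb E_\theta\ell_\sigma(P)=\sum_x\mathbb E_\theta[N_\sigma(x)]\,\mathrm{KL}\big(Q(x,\cdot),P(x,\cdot)\big).$$
This proves (a).

The same martingales show that $\xi_t$ is a bounded process plus a martingale $Y_t$ with bounded increments. We have
$$Y_\sigma-Y_{\sigma'}=\sum_t(\mathbb 1\{\sigma\ge t\}-\mathbb 1\{\sigma'\ge t\})(Y_t-Y_{t-1}).$$
The summands are orthogonal, which gives (b). ∎

The function $-\pi_xg_x$ solves the Poisson equation for $\mathbb 1_x$, and solutions are unique up to constants. Sethi et al. (2026, Proposition 3.1) show that one solution has supremum norm at most $C_Q$. So $\pi_xg_x\le2C_Q$, and therefore $H\le2C_Q/\min_x\pi_x$.

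### A.2 Geometry of Sections

Define $v^*(\theta,s)=\mathrm{vol}\{\zeta\in\Theta:\theta\in S_s(P_\zeta)\}$. By Tonelli's theorem, for measurable $f\ge0$,
$$\int_\Theta f(\theta)\,v^*(\theta,s)\,d\theta=\int_\Theta\int_{S_s(P_\zeta)}f(\theta)\,d\theta\,d\zeta.\tag{5}$$

**Lemma A.1 (Midpoints).** *Let $\theta\in\Theta$, $P\in\mathcal P_E$ and $r,s>0$.*

*(a) $\mathrm{vol}\,S_r(P)\le2^d\,v^*(\theta,r+B(\theta,P))$.*

*(b) $S_r(P)\cap(2\theta-S_r(P))\subset S_{2r}(P_\theta)$.*

*(c) $v(\theta,\lambda s)\le\lambda^dv(\theta,s)$ for $\lambda\ge1$.*

*Proof.* If $\zeta=(\eta+\eta')/2$, then
$$B(\eta,P_\zeta)+B(\eta',P_\zeta)=h(\eta)+h(\eta')-2h(\zeta)\le B(\eta,P)+B(\eta',P).\tag{6}$$
For (a), take $\eta=\theta$ and let $\eta'$ range over $S_r(P)$. The midpoints fill a set of volume $2^{-d}\mathrm{vol}\,S_r(P)$, and each of them satisfies $B(\theta,P_\zeta)\le B(\theta,P)+r$. For (b), take $\zeta=\theta$. Part (c) holds because $B(\cdot,P_\theta)$ is convex and vanishes at $\theta$. ∎

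**Lemma A.2.** *Let $S\subset\Theta$ be convex with positive volume, and put $S^\theta=S\cap(2\theta-S)$. Then*
$$\int_S\Big(\frac{\mathrm{vol}\,S}{\mathrm{vol}\,S^\theta}\Big)^{1/(2d)}d\theta\le C_d\,\mathrm{vol}\,S,$$
*where $C_d$ depends only on $d$.*

*Proof.* Tonelli's theorem gives $\int_S\mathrm{vol}\,S^\theta\,d\theta=2^{-d}(\mathrm{vol}\,S)^2$. So some $\zeta\in S$ has $\mathrm{vol}\,S^\zeta\ge2^{-d}\mathrm{vol}\,S$.

If $\theta=\delta\zeta+(1-\delta)\eta$ with $\eta\in S$ and $\delta\in(0,1)$, then $S^\theta\supset\delta S^\zeta+(1-\delta)\eta$. Such $\theta$ fill a fraction $(1-\delta)^d\ge1-d\delta$ of $S$. So the integrand exceeds $(2/\delta)^{1/2}$ on a fraction at most $d\delta$ of $S$. This tail bound is integrable. ∎

The upper bound will involve all sections that contain $\theta$. Define
$$\bar v(\theta,s)=\sup\big\{(s/r)^{d+1}\,\mathrm{vol}\,S_r(P):\ P\in\mathcal P_E,\ r\ge s,\ r>B(\theta,P)\big\}.$$
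This function is lower semicontinuous in $\theta$, and $v\le\bar v\le1$. Approximating $r$ from above shows that
$$\mathrm{vol}\,S_r(P)\le(r/s)^{d+1}\,\bar v(\theta,s)\qquad\text{whenever }r\ge s\text{ and }\theta\in S_r(P).\tag{7}$$

**Lemma A.3 (Comparison).** *For every $s>0$,*
$$\int_\Theta\Big(\frac{\bar v(\theta,s)}{v(\theta,s)}\Big)^{1/(2d)}d\theta\le C'_d,$$
*where $C_d'$ depends only on $d$.*

*Proof.* Put $\epsilon=1/(2d)$. In this proof $C$ depends only on $d$. Given $(P,r)$ as in the definition of $\bar v$, choose $j\ge1$ with $2^{j-1}s<2r\le2^js$. Lemma A.1(a) gives $\mathrm{vol}\,S_r(P)\le2^dv^*(\theta,2^js)$, and $s/r<2^{2-j}$. Hence
$$\bar v(\theta,s)\le C\sum_{j\ge1}2^{-j(d+1)}v^*(\theta,2^js).$$
Write $(\bar v/v)^\epsilon=\bar v\cdot\bar v^{\,\epsilon-1}v^{-\epsilon}$, bound the first factor as above, and apply (5):
$$\int_\Theta(\bar v/v)^\epsilon\,d\theta\le C\sum_{j\ge1}2^{-j(d+1)}\int_\Theta\int_{S_{2^js}(P_\zeta)}\bar v(\theta,s)^{\epsilon-1}v(\theta,s)^{-\epsilon}\,d\theta\,d\zeta .$$

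Fix $j$ and $\zeta$, and let $S=S_{2^js}(P_\zeta)$. It contains a neighborhood of $\zeta$, so it has positive volume. For $\theta\in S$, inequality (7) and Lemma A.1(b),(c) give
$$\bar v(\theta,s)\ge2^{-j(d+1)}\mathrm{vol}\,S,\qquad v(\theta,s)\ge2^{-(j+1)d}\,\mathrm{vol}\,S^\theta .$$
By Lemma A.2, the inner integral is at most
$$C\,2^{j(d+1)(1-\epsilon)+jd\epsilon}=C\,2^{j(d+1)-j\epsilon}.$$
The whole sum is therefore at most $C\sum_j2^{-j\epsilon}<\infty$. ∎

## Appendix B: Proofs of the Results in Section 3

We use two elementary facts. Put $n_0=\lceil b/\kappa\rceil$. Suppose an $\alpha$-correct test stops at time $t$ on a path whose transitions lie in $E$. Under $P_0$ started at its first state, this path has probability at least $e^{-\kappa t}$. So $e^{-\kappa t}\le\alpha$, and
$$\tau\ge n_0\qquad\mathbb P_\theta\text{-almost surely, for all }\theta\in\Theta.\tag{8}$$
Next, let $P\in\mathcal P_E$ and let $Y\ge0$ be measurable with respect to the data up to $\tau$. Summing over stopped paths in $E$ gives
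$$\mathbb E_P[Y\mathbb 1\{\tau<\infty\}]\ge\mathbb E_\theta\big[Ye^{-\ell_\tau(P)}\mathbb 1\{\tau<\infty\}\big].\tag{9}$$

### B.1 Proof of Theorem 3.2

Constants here depend only on $\mathcal P$, $E$ and $\Gamma$. Define
$$\varphi_\theta=\exp\big(-b\|N_{n_0}/n_0-\theta\|^2\big),\qquad G=\{n_0\le\tau<\infty\}.$$
A Gaussian integral gives $\int_\Theta\varphi_\theta\,d\theta\le Cb^{-d/2}$ on every path. So for $P\in\mathcal P_E$,
$$\int_\Theta\mathbb E_P[\varphi_\theta\mathbb 1_G]\,d\theta\le Ce^{-b}b^{-d/2}.\tag{10}$$

Let $\theta\in\Gamma$ with $\mathbb E_\theta\tau<\infty$. By (8), $\mathbb P_\theta[G]=1$. By Lemma 2.1(b),
$$\mathbb E_\theta[-\log\varphi_\theta]=b\,\mathbb E_\theta\|\xi_{n_0}\|^2/n_0^2\le C.$$
Now (9), Jensen's inequality and Lemma 2.1(a) give
$$\mathbb E_P[\varphi_\theta\mathbb 1_G]\ge\exp\big(-C-(I(\theta)+B(\theta,P))(\mathbb E_\theta\tau+H(\theta))\big).\tag{11}$$

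Put $f(\theta)=b^{d/2}\exp(b-I(\theta)\mathbb E_\theta\tau)$, so that $e^{-R}=f\cdot v(\cdot,1/b)$. Let $\Gamma'=\{\theta\in\Gamma:f(\theta)>1\}$. On $\Gamma\setminus\Gamma'$ we have $e^{-R}\le1$.

On $\Gamma'$ we have $\mathbb E_\theta\tau\le Cb$, because $I$ is bounded away from zero on $\Gamma$. So for $\theta\in\Gamma'\cap S_{1/b}(P)$, the exponent in (11) is at least $-C-I(\theta)\mathbb E_\theta\tau$. Combining this with (10),
$$\int_{\Gamma'\cap S_{1/b}(P)}f(\theta)\,d\theta\le C\qquad\text{for every }P\in\mathcal P_E .$$
Lemma A.1(a) with $P=P_\theta$ gives $v\le2^dv^*$. Hence by (5),
$$\int_{\Gamma'}f(\theta)v(\theta,1/b)\,d\theta\le2^d\int_\Theta\int_{\Gamma'\cap S_{1/b}(P_\zeta)}f(\theta)\,d\theta\,d\zeta\le C.$$
This proves (3).

Exhaust $\Theta_+$ by compact sets. The first consequence follows from Markov's inequality. The second follows from Fatou's lemma along any sequence $\alpha\to0$. ∎

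### B.2 Proof of Theorem 3.3

Fix $\theta\in\Theta_+$, write $I=I(\theta)$, and put $n=\lfloor b/I\rfloor$.

**Lemma B.1.** *Suppose that $\alpha$-correct tests $\tau=\tau_\alpha$ satisfy $\mathbb E_\theta\tau\le n+o(n)$ along a sequence $\alpha\to0$. Then, along that sequence, every Lipschitz, positively homogeneous $\psi:\mathbb R^E\to\mathbb R$ satisfies*
$$\mathbb E_\theta\psi(\xi_\tau)=\sqrt n\,\mathbb E\psi(Z_\theta)+o(\sqrt n).$$

*Proof.* For $\delta\in(0,1)$, inequality (9) with $P=P_\theta$ gives
$$\mathbb P_\theta[\tau\le(1-\delta)n]\le\alpha e^{(1-\delta/2)b}+\mathbb P_\theta\Big[\max_{t\le(1-\delta)n}\ell_t(P_\theta)>(1-\delta/2)b\Big].$$
Both terms tend to zero, since $\ell_t(P_\theta)/t\to I$ almost surely. Thus $\mathbb E_\theta(n-\tau)^+=o(n)$, and the hypothesis gives $\mathbb E_\theta|\tau-n|=o(n)$.

By Lemma 2.1(b), $\mathbb E_\theta\|\xi_\tau-\xi_n\|=o(\sqrt n)$. Finally, $\xi_n/\sqrt n$ converges in law to $Z_\theta$ and is bounded in $L^2$. ∎

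*Proof of Theorem 3.3.* We may assume $\mathbb E_\theta\tau<\infty$. Let $\Pi'\subset\Pi(\theta)$ be finite and nonempty, and put
$$\psi_{\Pi'}(u)=\max_{P\in\Pi'}\langle u,\log P-\log P_\theta\rangle .$$
For $P\in\Pi'$ we have $\langle\theta,\log P-\log P_\theta\rangle=0$. So $\min_{P\in\Pi'}\ell_t(P)=\ell_t(P_\theta)-\psi_{\Pi'}(\xi_t)$. Summing (9) over $\Pi'$ gives
$$|\Pi'|\,\alpha\ge\mathbb E_\theta\exp\big(\psi_{\Pi'}(\xi_\tau)-\ell_\tau(P_\theta)\big).$$
By Jensen's inequality and Lemma 2.1(a),
$$I\,(\mathbb E_\theta\tau+H)\ge b+\mathbb E_\theta\psi_{\Pi'}(\xi_\tau)-\log|\Pi'|.$$

Taking $\Pi'=\{P_\theta\}$ proves (a). For (b), it suffices to consider sequences along which $\mathbb E_\theta\tau\le n+O(\sqrt n)$. Apply Lemma B.1, and let $\Pi'$ increase to a dense subset of $\Pi(\theta)$. Then $\mathbb E\psi_{\Pi'}(Z_\theta)\to W(\theta)$, because $Z_\theta$ is centered.

It remains to prove the last assertion. A unique projection gives $W=0$. Suppose $E=[m]^2$ and $P\ne P'$ are projections. Put $f=\log P'-\log P$, so that $\langle\theta,f\rangle=0$.

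An additive functional with mean zero has zero asymptotic variance only if $f(x,y)=\phi(y)-\phi(x)$ for some $\phi$, since the increments in its martingale decomposition must vanish. In that case $Pe^\phi=e^\phi$. As $P$ is positive, $\phi$ would be constant and $P=P'$. So $\langle Z_\theta,f\rangle$ is nondegenerate, and $W\ge\mathbb E\langle Z_\theta,f\rangle^+>0$. ∎

## Appendix C: Proof of Theorem 4.1

### C.1 Correctness and Power

Under $P\in\mathcal P$ and any initial law, $M^P_t$ is a nonnegative supermartingale with $M_0^P=1$. Ville's inequality gives
$$\mathbb P_{P,\mu}[\tau_\alpha^*<\infty]\le\mathbb P_{P,\mu}\big[\exists t:\ M_t^P\ge1/\alpha\big]\le\alpha .$$

Now let the data come from $Q_\theta\notin\mathcal P$. If $\mathcal P_E$ is empty, then $\Lambda_t(P)=0$ for all $P\in\mathcal P$ once every edge of $E$ has appeared, and the test stops.

Otherwise, split the path $X_0,\dots,X_t$ into cycles and a self-avoiding path of at most $m-1$ steps. For $t\ge m$, let $\tilde t\in[t-m+1,t]$ be the total length of the cycles. Write their edge counts as $\tilde t\hat\theta$. Then $\hat\theta\in\overline\Theta$. Since $\log P\le0$,
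$$\log\Lambda_t(P)\le\tilde t\langle\hat\theta,\log P\rangle\ \text{ for all }P\in\mathcal P,\qquad\|\tilde t(\hat\theta-\theta)-\xi_t\|\le2m.\tag{12}$$

Almost surely $\hat\theta\to\theta$, so $\sup_P\log\Lambda_t(P)\le th(\theta)+o(t)$. Every $w_P$ dominates $(2|\mathscr E|)^{-1}\mathrm{vol}$ on $\Theta$. Restricting the mixture to small fixed balls around $\theta$ gives
$$\liminf_t\ t^{-1}\inf_P\log M^P_t\ge\langle\theta,\log Q_\theta\rangle-h(\theta)=I(\theta)>0.$$
So the test has power one.

### C.2 A Pathwise Bound

Fix $\theta\in\Theta_+$ and write $I=I(\theta)$. From here on, $b$ is sufficiently large in terms of $\theta$ and $\mathcal P$. The constants $c,C>0$ may depend on $\theta$ and $\mathcal P$, but not on $b$, $t$ or $P$.

Choose $\delta>0$ so that the closed ball of radius $2\delta$ around $\theta$ lies in $\Theta$. Let $U$ be the ball of radius $b^{-1/2}\le\delta$ around $\theta$. Put
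$$u=\hat\theta-\theta,\qquad\Xi_t=1+\frac tb+\frac{\|\xi_t\|^2}b,$$
$$g_P(\eta)=\langle\eta,\log P_\theta-\log P\rangle=B(\eta,P)-B(\eta,P_\theta).$$
For $t\ge n_0-1$, the bounds on $\tilde t$ and (12) give
$$\tilde t\ge\frac b{2\kappa},\qquad(\tilde t+b)\|u\|^2\le C\Xi_t.\tag{13}$$
For all $P\in\mathcal P$ we also have
$$w_P(U)\ge cb^{-d/2},\qquad g_P\ge-B(\cdot,P_\theta).\tag{14}$$

**Lemma C.1.** *For $t\ge n_0-1$ and $P\in\mathcal P$,*
$$\log M_t^P\ge\ell_t(P_\theta)+\tilde t\,g_P(\hat\theta)+\log w_P(U)-C\Xi_t .$$

*Proof.* The map $\eta\mapsto D(Q_\theta,Q_\eta)$ is smooth and nonnegative, and it vanishes at $\theta$. So for $\eta\in U$,
$$\log\frac{\Lambda_t(Q_\eta)}{\Lambda_t(Q_\theta)}=-tD(Q_\theta,Q_\eta)+\langle\xi_t,\log Q_\eta-\log Q_\theta\rangle\ge-\frac{Ct}b-\frac{C\|\xi_t\|}{\sqrt b}\ge-C\Xi_t .$$
Restrict the mixture to $U$. Then use (12) together with $\log\Lambda_t(P_\theta)\ge\tilde t\langle\hat\theta,\log P_\theta\rangle-C$. ∎

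### C.3 Regular Alternatives: Parts (b) and (c)

**Proposition C.2.** *Let $\theta\in\Theta_+$ be regular, and put $\bar\rho_b=\log\big(b^{d/2}\bar v(\theta,1/b)\big)$. Then*
$$I\,\mathbb E_\theta[\tau^*_\alpha]\le b+\bar\rho_b+O(1).$$

*Proof.* Write $\bar v=\bar v(\theta,1/b)$. We first show that for $t\ge n_0-1$ and all $P\in\mathcal P$,
$$\log M_t^P\ge\ell_t(P_\theta)-\bar\rho_b-C\Xi_t.\tag{15}$$

*Case 1: $\|u\|>\delta$.* By (2), (13) and (14),
$$\tilde tg_P(\hat\theta)+\log w_P(U)\ge-\tfrac d2\log b-C\Xi_t.$$
Also (2) gives $\bar v\ge v(\theta,1/b)\ge cb^{-d/2}$, while (13) gives $\Xi_t\ge cb$. So $\log(1/\bar v)\le C\Xi_t$, and Lemma C.1 yields (15).

*Case 2: $\|u\|\le\delta$ and $P\notin\mathcal P_E$.* Here $\hat\theta\in\Theta$, so every edge of $E$ has appeared and $M_t^P=\infty$.

*Case 3: $\|u\|\le\delta$ and $P\in\mathcal P_E$.* Put $\beta=B(\theta,P)=g_P(\theta)$. The function $g_P$ is linear. By (2) and (14), $g_P(\theta+y)\ge-A\|y\|^2$ for $\|y\|\le2\delta$. Hence
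$$g_P(\hat\theta)=\tfrac12g_P(\theta)+\tfrac12g_P(\theta+2u)\ge\tfrac12\beta-2A\|u\|^2 .$$
By (13),
$$\tilde tg_P(\hat\theta)\ge\frac{b\beta}{4\kappa}-C\Xi_t.\tag{16}$$

Next we bound the prior mass. For $\theta+y\in U$,
$$B(\theta+y,P)=2\beta-g_P(\theta-y)+B(\theta+y,P_\theta)\le2\beta+2A/b .$$
For $x\ge0$, apply (7) with $s=1/b$ and $r=(1+x+b\beta)/b$. This gives
$$\mathrm{vol}\,S_{x/b}(P)\le(1+x)^{d+1}(1+b\beta)^{d+1}\,\bar v .$$
Therefore
$$z_E(P)=(d+2)\int_0^\infty\frac{\mathrm{vol}\,S_{x/b}(P)}{(1+x)^{d+3}}\,dx\le(d+2)(1+b\beta)^{d+1}\,\bar v .$$
It follows that $w_P(U)\ge c\,b^{-d/2}(1+b\beta)^{-(2d+3)}/\bar v$, that is,
$$\log w_P(U)\ge-\bar\rho_b-(2d+3)\log(1+b\beta)-C.\tag{17}$$
The function $x/(4\kappa)-(2d+3)\log(1+x)$ is bounded below on $[0,\infty)$. So (16), (17) and Lemma C.1 give (15).

*Taking expectations.* Let $\sigma=\min(\tau_\alpha^*,T)$ for an integer $T\ge n_0$. By (8), $\sigma-1\ge n_0-1$. The test has not stopped at time $\sigma-1$, so $\inf_P\log M^P_{\sigma-1}<b$. The increments of $\ell_t(P_\theta)$ and $\xi_t$ are bounded, so (15) gives
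$$\ell_\sigma(P_\theta)\le b+\bar\rho_b+C\Xi_\sigma .$$
By Lemma 2.1,
$$I\,\mathbb E_\theta\sigma\le b+\bar\rho_b+C\big(1+\mathbb E_\theta\sigma/b\big).$$
Since $\bar\rho_b\le\frac d2\log b$, this first gives $\mathbb E_\theta\sigma\le Cb$. Substituting back gives $I\,\mathbb E_\theta\sigma\le b+\bar\rho_b+C$. Let $T\to\infty$. ∎

Part (b) of the theorem follows because $\bar v\le1$.

For part (c), write
$$R(\theta,\tau_\alpha^*)=\Delta_b(\theta)+\log\frac{\bar v(\theta,1/b)}{v(\theta,1/b)},\qquad\Delta_b(\theta)=I(\theta)\mathbb E_\theta\tau_\alpha^*-b-\bar\rho_b(\theta).$$
By Lemma A.3, the logarithm exceeds $K$ on a set of volume at most $C_d'e^{-K/(2d)}$.

By Proposition C.2, $\limsup_{b\to\infty}\Delta_b<\infty$ almost everywhere on $\Theta_+$. For any sequences $b_j,K_j\to\infty$, dominated convergence then gives $\mathrm{vol}\{\Delta_{b_j}>K_j\}\to0$. Hence
$$\lim_{K\to\infty}\limsup_{b\to\infty}\mathrm{vol}\{\Delta_b>K\}=0.$$
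This controls the upper tail of $R$, and Theorem 3.2 controls the lower tail. ∎

**Remark C.3.** Replace every $w_P$ by the point mass at $Q_\theta$, for a fixed regular $\theta\in\Theta_+$. The test remains $\alpha$-correct, and Lemma C.1 holds without the term $\log w_P(U)$. By (2), (13) and the second inequality in (14), we get (15) with $\bar\rho_b$ replaced by $0$. So this test has $\mathbb E_\theta\tau\le b/I+O(1)$.

### C.4 Arbitrary Alternatives: Part (a)

Let $\psi(y)=\max_{P\in\Pi(\theta)}\langle y,\log P-\log P_\theta\rangle$. This function is nonnegative, Lipschitz and positively homogeneous, and $\mathbb E\psi(Z_\theta)=W(\theta)$. We claim that for each $\epsilon>0$,
$$B(\theta+y,P_\theta)\le\psi(y)+\epsilon\|y\|+C_\epsilon\|y\|^2\qquad\text{whenever }\theta+y\in\overline\Theta.\tag{18}$$

For small $y$, the matrix $P=P_{\theta+y}$ satisfies $\langle\theta+y,\log P\rangle\ge-\kappa$. So its entries on $E$ stay bounded away from zero. By compactness and the continuity of $h$ on $\Theta$, its distance to $\Pi(\theta)$ tends to zero with $y$. Thus
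$$B(\theta+y,P_\theta)=\langle\theta+y,\log P-\log P_\theta\rangle\le\langle y,\log P-\log P_\theta\rangle\le\psi(y)+o(\|y\|).$$
Away from $y=0$, (18) follows from the boundedness of $B(\cdot,P_\theta)$. This proves the claim.

Combining Lemma C.1 with (12), (13), (14) and (18) gives, for $t\ge n_0-1$,
$$\inf_P\log M_t^P\ge\ell_t(P_\theta)-\psi(\xi_t)-\epsilon\|\xi_t\|-\tfrac d2\log b-C_\epsilon\Xi_t .$$
As in Proposition C.2, it follows that $\sigma=\min(\tau^*_\alpha,T)$ satisfies
$$I\,\mathbb E_\theta\sigma\le b+\mathbb E_\theta\psi(\xi_\sigma)+\epsilon\,\mathbb E_\theta\|\xi_\sigma\|+\tfrac d2\log b+C_\epsilon\big(1+\mathbb E_\theta\sigma/b\big).\tag{19}$$

Take $\epsilon=1$. By Lemma 2.1(b), the second and third terms are at most $C\sqrt{1+\mathbb E_\theta\sigma}$. So $\mathbb E_\theta\sigma\le b/I+O(\sqrt b)$ uniformly in $T$, and the same bound holds for $\tau^*_\alpha$.

Since $\tau_\alpha^*$ is integrable, the derivation of (19) now applies with $\sigma=\tau^*_\alpha$. Apply Lemma B.1 to $\psi$ and to $\|\cdot\|$, and then let $\epsilon\to0$. This gives
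$$I\,\mathbb E_\theta\tau_\alpha^*\le b+W(\theta)\sqrt{b/I}+o(\sqrt b).$$
The reverse inequality is Theorem 3.3(b). ∎

## Appendix D: Proofs for Sections 4.1 and 5

*Proof of Theorem 4.2.* Write $k=k(\theta)$. Near $\theta$, the convex set $S_0(P_\theta)$ coincides with $\{\eta:\nabla h(\eta)=\nabla h(\theta)\}$. By the constant rank theorem, this is a $k$-dimensional manifold. So $S_0(P_\theta)$ has dimension $k$ and contains a small $k$-dimensional ball around $\theta$.

On that ball, $B(\cdot,P_\theta)$ and its gradient vanish, and the Hessian is bounded nearby. So for small $s$, the section $S_s(P_\theta)$ contains the $c\sqrt s$-neighborhood of the ball. Therefore $v(\theta,s)\ge cs^{(d-k)/2}$.

For the reverse bound, let $L$ be the range of $\nabla^2h(\theta)$, which has dimension $d-k$. On a small ball $O$ around $\theta$, the function $h$ is strongly convex in the directions of $L$. If $\eta,\eta'\in S_r(P)\cap O$ and $\eta-\eta'\in L$, then (6) gives $c\|\eta-\eta'\|^2\le2r$. Integrating over slices parallel to $L$,
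$$\mathrm{vol}(S_r(P)\cap O)\le Cr^{(d-k)/2}\qquad\text{for all }P\text{ and }r .$$
If $\theta\in S_r(P)$, contracting $S_r(P)$ toward $\theta$ by a fixed ratio places it inside $S_r(P)\cap O$. So $\mathrm{vol}\,S_r(P)\le Cr^{(d-k)/2}$, and hence $\bar v(\theta,s)\le Cs^{(d-k)/2}$.

Thus both $\rho_b$ and $\bar\rho_b$ equal $\frac k2\log b+O(1)$. Smooth points are regular, so Proposition C.2 gives (4). The impossibility statement follows from the last assertion of Theorem 3.2.

If $\mathcal P$ is semialgebraic, so is its closure. Then $h$ is definable in the real exponential field, which is o-minimal (Wilkie, 1996). In such a structure, the domain of a definable function splits into finitely many cells on which the function is $C^2$, and the partition can be chosen compatible with finitely many definable sets (van den Dries and Miller, 1996, §4). Refine it so that the Hessian has constant rank on each open cell. The other cells have volume zero. ∎

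*Proof of Corollary 5.1.* Let $\mathcal V$ be the direction space of $\mathcal P$. Its elements have zero row sums. The map $P\mapsto\langle\theta,\log P\rangle$ is strictly concave. Its maximizer $P_\theta$ is therefore unique, and it is positive, so it lies in the relative interior of $\mathcal P$.

Define $J:\mathbb R^E\to\mathcal V^*$ and a positive definite form $\Sigma$ on $\mathcal V$ by
$$(Ju)(V)=\sum_e\frac{u_eV_e}{P_\theta(e)},\qquad\Sigma(V,V)=\sum_e\frac{\theta_eV_e^2}{P_\theta(e)^2}.$$
The first-order condition is $J\theta=0$. By the implicit function theorem, $P_\theta$ is smooth in $\theta$, and the Hessian of $h$ is $J^\top\Sigma^{-1}J$ restricted to the direction space of $\Theta$.

Since $J\theta=0$, the rank of this Hessian equals the rank of $J$ on the linear span of $\Theta$. That span is the space of all circulations, meaning vectors with equal inflow and outflow at every state.

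Suppose $V\in\mathcal V$ satisfies $(Ju)(V)=0$ for every circulation $u$. Then $V(x,y)=P_\theta(x,y)(\phi(y)-\phi(x))$ for some $\phi$. Zero row sums give $P_\theta\phi=\phi$, so $\phi$ is constant and $V=0$. Hence the rank is $\dim\mathcal V=\dim\mathcal P$ at every $\theta$. ∎

*Proof of Proposition 5.2.* Take $E=\{(1,1),(1,2),(2,1)\}$. Then $d=1$ and $\theta=(1-2x,x,x)$ with $0<x<1/2$.

Let $\Phi$ be the distribution function of a number whose binary digits are i.i.d. Bernoulli$(p)$, where $p\in(0,1)\setminus\{1/2\}$. It is continuous and strictly increasing on $[0,1]$. Put
$$f(x)=-2+\int_0^x\Phi(2y)\,dy .$$
Each tangent line $a_0+a_1x$ of $f$ on $[0,1/2]$ has $a_0\le-2$ and $0\le a_1\le1$. Associate with it the stochastic matrix given by
$$P(1,1)=e^{a_0},\qquad P(2,1)=\frac{e^{2a_0+a_1}}{1-e^{a_0}}<1.$$
Then $\langle\theta,\log P\rangle=a_0+a_1x$. These matrices form a compact null with $h=f$. It contains no $Q_\theta$, because $Q_\theta(2,1)=1$. Strict convexity of $f$ makes each $S_0(P_\theta)$ a single point.

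For Lebesgue-almost every $z$, the binary digits of $z$ have frequency $1/2$. The runs of equal digits near position $j$ then have length $o(j)$. So the dyadic interval of generation $j$ containing $z$, and its two neighbors, all have $\Phi$-mass $2^{-\gamma j+o(j)}$, where
$$\gamma=\tfrac12\log_2\frac1{p(1-p)}>1.$$
It follows that $|\Phi(z\pm r)-\Phi(z)|=r^{\gamma+o(1)}$ as $r\to0$.

Integrating, for almost every $x$ the gap between $f$ and its tangent at $x$ is $r^{1+\gamma+o(1)}$ at distance $r$ on either side. Hence $v(\theta,s)=s^{1/(1+\gamma)+o(1)}$, and
$$\rho_b(\theta)=\Big(\frac12-\frac1{1+\gamma}+o(1)\Big)\log b .$$
As $p$ varies, $\gamma$ covers $(1,\infty)$, so the coefficient covers $(0,1/2)$. ∎
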